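\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\newcommand\pa{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Multi-bubble solutions of the Moser--Trudinger problem]{Morse index and local uniqueness for the Moser--Trudinger problem with any number of bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u=\lambda ue^{u^2}$ with zero boundary values on a smooth bounded domain $\Omega\subset\R^2$, as $\lambda\to0$. Solutions with $k$ bubbles concentrate at a critical point of a function $\Psi_k$ of $k$ points. We prove that their Morse index is $k$ plus the index of that critical point, up to its nullity. A non-degenerate critical point carries exactly one solution, and this solution is non-degenerate. The Morse index always lies between $k$ and $3k-1$, and every integer in this range occurs. On a generic domain we count the solutions of each Morse index, with no assumption on the energy. The bubbles may have exponentially different sizes.
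\end{abstract}

\keywords{Moser--Trudinger problem, multi-bubble solutions, Morse index, non-degeneracy, local uniqueness}
\subjclass[2020]{35A02, 35B25, 35B44, 35J61}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a smooth bounded domain. The subject of this paper is the set of solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\la ue^{u^2}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\pa\Omega,
\end{cases}
\end{equation}
for small $\la>0$. This equation governs the critical points of the functional in the inequality of Trudinger and Moser \cite{T,M}. By the energy of $u$ we mean $\int_\Omega|\nabla u|^2dx$.

We write the Dirichlet Green function of $-\Delta$, the Robin function and the standard bubble as
\[
G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y),\qquad \mathcal R(x)=H(x,x),\qquad U(y)=-\log\Big(1+\frac{|y|^2}4\Big).
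\]
Let $\mathcal C_k$ be the set of $k$-tuples of distinct points of $\Omega$. After the work of Adimurthi and Druet \cite{AD} and of Druet \cite{D}, blow-up with bounded energy was described by Druet and Thizy.

\medskip
\noindent\textbf{Theorem A (\cite[Theorem 1.2]{DT}).} \emph{Let $u_\la$ be a sequence of solutions of \eqref{P} with $\la\to0$ and bounded energy. Along a subsequence there are $k\ge1$, $\xi\in\mathcal C_k$, $m\in(0,\infty)^k$ and local maximum points $x_{i,\la}\to\xi_i$ with the following properties. Put $\gamma_i=u_\la(x_{i,\la})$ and $\theta_i=(\la\gamma_i^2e^{\gamma_i^2})^{-1/2}$. Then}
\begin{enumerate}
\item \emph{the energy tends to $4\pi k$, and $u_\la\to0$ in $C^2_{loc}(\overline\Omega\setminus\{\xi_1,\dots,\xi_k\})$;}
\item \emph{$\gamma_i\big(u_\la(x_{i,\la}+\theta_iy)-\gamma_i\big)\to U(y)$ in $C^2_{loc}(\R^2)$;}
\item \emph{$m_{i,\la}:=2/(\sqrt\la\,\gamma_i)\to m_i$.}
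\end{enumerate}
\medskip

They also proved that $(m,\xi)$ is a critical point of
\begin{equation}\label{Phi}
\Phi_k(m,\xi)=\pi\sum_im_i^2\mathcal R(\xi_i)-\pi\sum_{i\ne j}m_im_jG(\xi_i,\xi_j)+\frac12\sum_im_i^2(\log m_i-1).
\end{equation}
Conversely, del Pino, Musso and Ruf \cite{DMR} constructed solutions from stable critical points of this function. We eliminate the weights $m_i$ by setting
\[
\Psi_k(\xi)=\min_{m\in(0,\infty)^k}\Phi_k(m,\xi),\qquad\xi\in\mathcal C_k .
\]
The minimum point $m(\xi)$ is unique and $\Psi_k$ is smooth (Lemma \ref{lem-Psi}). For instance, $\Psi_1=-\frac14e^{1-4\pi\mathcal R}$. We say that a sequence of solutions with $\la\to0$ \emph{concentrates at} $\xi\in\mathcal C_k$ if $|\nabla u_\la|^2dx\rightharpoonup4\pi\sum_i\delta_{\xi_i}$ as measures on $\overline\Omega$.

Let $\mu_{\la,1}<\mu_{\la,2}\le\cdots$ be the eigenvalues of
\begin{equation}\label{eig}
-\Delta\varphi=\mu\la(1+2u_\la^2)e^{u_\la^2}\varphi,\qquad\varphi\in H^1_0(\Omega).
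\end{equation}
The Morse index $\ind(u_\la)$ counts the eigenvalues $<1$, and the augmented index $\ind_0(u_\la)$ counts those $\le1$. The solution is non-degenerate if the two agree. Likewise $\ind(\Psi_k,\xi)$ and $\ind_0(\Psi_k,\xi)$ count the negative and the non-positive eigenvalues of $D^2\Psi_k(\xi)$.

For $k=1$, Luo, Pan and Peng \cite{LPP} expressed the Morse index through $D^2\mathcal R$, bounded it by $3$, and obtained non-degeneracy and local uniqueness at non-degenerate critical points of $\mathcal R$. They left the case $k\ge2$ open and pointed out the obstacle: if $m_i\ne m_j$, then $\theta_i/\theta_j$ is exponentially large or small. This does not happen for the Gelfand and Lane--Emden problems, where the index of multi-bubble solutions was computed in \cite{GGOS} and \cite{ILY}; see \cite{BLR} for higher dimensions. Our first theorem treats every $k$.

\begin{Thm}\label{th-index}
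Let $u_\la$ concentrate at $\xi\in\mathcal C_k$. Then $\nabla\Psi_k(\xi)=0$ and, for small $\la$,
\[
k\le k+\ind(\Psi_k,\xi)\le\ind(u_\la)\le\ind_0(u_\la)\le k+\ind_0(\Psi_k,\xi)\le3k-1 .
\]
In particular, if $D^2\Psi_k(\xi)$ is non-singular, then $u_\la$ is non-degenerate and $\ind(u_\la)=k+\ind(\Psi_k,\xi)$.
\end{Thm}

The proof also locates the eigenvalues. We write $\Lambda_1(A)\le\Lambda_2(A)\le\cdots$ for the eigenvalues of a symmetric matrix $A$.

\begin{Thm}\label{th-eig}
For a sequence satisfying the conclusions of Theorem A, put
\[
\Theta_\la=\diag\Big(\frac{\theta_1}{m_1}I_2,\dots,\frac{\theta_k}{m_k}I_2\Big),\qquad
\mathcal A=\big(m_i^2m_j^2\,\pa_{m_i}\pa_{m_j}\Phi_k(m,\xi)\big)_{i,j}.
\]
Then $\mathcal A$ is positive definite, $\mu_{\la,k}\to0$ and $\mu_{\la,4k+1}\to3$. There are symmetric matrices $S_\la\to D^2\Psi_k(\xi)$ such that
\begin{align*}
\mu_{\la,k+j}&=1+(12+o(1))\,\Lambda_j(\Theta_\la S_\la\Theta_\la),&&1\le j\le2k,\\
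\mu_{\la,3k+j}&=1+\tfrac3{16}\Lambda_j(\mathcal A)\la^2+o(\la^2),&&1\le j\le k.
\end{align*}
\end{Thm}

For $k=1$ these are the eigenvalue formulas of \cite[Theorem 1.2]{LPP}. Next, the range in Theorem \ref{th-index} is optimal.

\begin{Thm}\label{th-sharp}
For all integers $k\ge1$ and $j$ with $k\le j\le3k-1$, there is a smooth bounded domain on which \eqref{P} has, for every small $\la$, a non-degenerate solution of Morse index $j$, and these solutions concentrate at $k$ points.
\end{Thm}

We now turn to local uniqueness.

\begin{Thm}\label{th-uniq}
Let $\xi$ be a non-degenerate critical point of $\Psi_k$. For every small $\la$ there is a solution $u_\la^\xi$ of \eqref{P} such that $u_\la^\xi$ concentrates at $\xi$ as $\la\to0$. Any sequence $u_\la$ concentrating at $\xi$ satisfies $u_\la=u^\xi_\la$ for small $\la$. Moreover
\[
|x_{i,\la}-\xi_i|+|m_{i,\la}-m_i(\xi)|=O(\la).
\]
\end{Thm}

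Solutions of unbounded energy exist, for example on annuli. The next estimate shows that their index is unbounded too, so that Theorem \ref{th-index} accounts for all sequences of bounded index.

\begin{Thm}\label{th-energy}
There is $C=C(\Omega)$ such that $\int_\Omega|\nabla u|^2dx\le C\ind(u)$ for every $\la>0$ and every solution $u$ of \eqref{P}.
\end{Thm}

This is a short consequence of a theorem of Grigor'yan, Netrusov and Yau \cite{GNY}; see \cite{K} for related estimates on solutions of finite index. On simply connected domains the energy is always bounded, by a recent preprint of Hu, Wu and Zou, extended by Chen, Luo, Peng and Zhong \cite{CLPZ}.

\medskip
\noindent\textbf{Theorem B (\cite[Theorem 1.1]{HWZ}).} \emph{If $\Omega$ is simply connected, the energy of all solutions of \eqref{P} is bounded by a constant depending only on $\Omega$.}
\medskip

We use Theorem B only in part (3) below. Call $\Omega$ a \emph{Morse domain} if all critical points of all the functions $\Psi_k$ are non-degenerate. This is a generic property (Lemma \ref{lem-generic}). Let $n_{k,l}$ be the number of critical points of $\Psi_k$ of index $l$, counted up to permutation of the $k$ points.

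\begin{Thm}\label{th-count}
On a Morse domain all the numbers $n_{k,l}$ are finite, and the following hold.
\begin{enumerate}
\item Given $k\ge1$, for small $\la$ there are exactly $\sum_ln_{k,l}$ solutions with energy in $[4\pi k-2\pi,4\pi k+2\pi]$.
\item Given $j\ge1$, for small $\la$ there are exactly $\sum_{k=1}^jn_{k,j-k}$ solutions of Morse index $j$.
\item If $\Omega$ is simply connected, then $\sum_{k,l}n_{k,l}$ is finite, and for small $\la$ it is the total number of solutions.
\end{enumerate}
All the solutions counted here are non-degenerate.
\end{Thm}

\begin{Rem}
We use no estimate from \cite{LPP}, and the case $k=1$ is proved together with the others. One reason is the bound $C(1+|y|^{4-2\epsilon})^{-1}$ for the rescaled nonlinearity in Lemma 2.7 of the arXiv version of \cite{LPP}. For $\epsilon<1$ it cannot hold on the whole rescaled domain, because at a fixed distance from the peak that quantity is of order $\la\theta_1^2$.
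\end{Rem}

\begin{Rem}
Except for Theorem \ref{th-energy}, our results concern small $\la$. We do not decide whether \eqref{P} has at most one solution on a convex domain for every $\la$. The corresponding statement for the Lane--Emden equation was recently proved in \cite{BCDT,CLPZZ}.
\end{Rem}

Let us explain how the different scales are handled. As in \cite{DT}, we compare $u_\la$ near each peak with the exact radial solution of the same height. The difference vanishes to second order at the peak, so it can be measured with the weight $|x-x_{i,\la}|^\nu$, where $1<\nu<\sqrt2$. This weight does not involve $\theta_i$, and the linearized operator has a uniformly bounded inverse for it. The bubbles then interact only through Cauchy data on circles of fixed radius, and the ratios $\theta_i/\theta_j$ never appear. Weighted spaces and the matching of Cauchy data are familiar from gluing constructions such as \cite{BP,MP}.

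Section \ref{s2} deals with the function $\Psi_k$, and Section \ref{s3} with the comparison just described. Theorems \ref{th-index}, \ref{th-eig} and \ref{th-energy} are proved in Section \ref{s4}, Theorems \ref{th-uniq} and \ref{th-count} in Section \ref{s5}, and Theorem \ref{th-sharp} in Section \ref{s6}. The Appendix contains the analysis of the radial solution.

\section{Basic properties of the reduced function}\label{s2}

We write $\Phi,\Psi$ for $\Phi_k,\Psi_k$ and identify $\R^2$ with $\C$. For $(m,\xi)\in(0,\infty)^k\times\mathcal C_k$ put
\begin{equation}\label{Gamma}
\Gamma=\Gamma_{m,\xi}=2\pi\sum_jm_jG(\xi_j,\cdot),\qquad P_{m_i}(y)=m_i\Big(\log\frac{m_i}{|y|}-\frac12\Big),\qquad\rho_i(y)=\Gamma(\xi_i+y)-P_{m_i}(y).
\end{equation}
The function $\rho_i$ is harmonic near $0$ and depends smoothly on $(m,\xi)$. Differentiation of \eqref{Phi} gives
\begin{equation}\label{rho}
\rho_i(0)=-\pa_{m_i}\Phi,\qquad m_i\nabla\rho_i(0)=-\nabla_{\xi_i}\Phi .
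\end{equation}

\begin{Lem}\label{lem-Psi}
For each $\xi$, the function $\Phi(\cdot,\xi)$ has exactly one critical point $m(\xi)$. It is the minimum point, it depends smoothly on $\xi$, and $D^2_m\Phi$ is positive definite there. The critical points of $\Phi$ are the pairs $(m(\xi),\xi)$ with $\nabla\Psi(\xi)=0$. At such a point $D^2\Phi$ and $D^2\Psi$ have the same index and nullity, and
\[
\ind_0(\Psi,\xi)\le2k-1.
\]
\end{Lem}

\begin{proof}
As in \cite{DMR}, use the variables $s_i=m_i^2$. Since $G>0$, the terms $-G(\xi_i,\xi_j)\sqrt{s_is_j}$ are convex. The function $\frac14s(\log s-2)$ has positive second derivative, is superlinear, and has slope $-\infty$ at $0$. This gives the assertions about $m(\xi)$. With $\mathcal B=D_\xi\nabla_m\Phi:\R^{2k}\to\R^k$ we have
\begin{equation}\label{Schur}
D^2\Psi=D_\xi^2\Phi-\mathcal B^T(D_m^2\Phi)^{-1}\mathcal B,
\end{equation}
so the indices and the nullities agree.

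The part of $\Phi$ that depends on $\xi$ is quadratic in $m$. Hence $m\cdot\mathcal B\beta=2\nabla_\xi\Phi\cdot\beta=0$ at a critical point, and $\ker\mathcal B\subset\C^k$ has real dimension at least $k+1$. So there is $\beta\ne0$ with $\beta,\mathrm i\beta\in\ker\mathcal B$. By Schiffer's formula \cite{B}, $K(z,w)=4\pa_z\pa_{\bar w}H(z,w)$ is the Bergman kernel of $\Omega$. Since $\log|\xi_i-\xi_j|$ is pluriharmonic, \eqref{Schur} yields
\[
D^2\Psi(\beta,\beta)+D^2\Psi(\mathrm i\beta,\mathrm i\beta)=2\pi\sum_{i,j}m_im_jK(\xi_i,\xi_j)\beta_i\bar\beta_j .
\]
The right side is positive, because evaluations at distinct points are linearly independent on the Bergman space. Thus $D^2\Psi$ has a positive eigenvalue.
\end{proof}

Let $n$ be the outer normal of $\pa\Omega$. For $\psi$ in a small $C^1$-neighborhood $\mathcal U$ of $0$ in $C^\infty(\pa\Omega)$, let $\Omega_\psi$ be the domain bounded by $\{x+\psi(x)n(x):x\in\pa\Omega\}$. The next lemma follows the transversality argument used for Kirchhoff--Routh functions in \cite{BMP}.

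\begin{Lem}\label{lem-generic}
$\Omega_\psi$ is a Morse domain for all $\psi$ in a dense $G_\delta$ subset of $\mathcal U$.
\end{Lem}

\begin{proof}
Fix $k$ and $N$. Consider the configurations in $\Omega_\psi$ whose points are at distance at least $1/N$ from each other and from the boundary. The set of $\psi$ for which none of them is a degenerate critical point of $\Psi_k$ is open. By Baire's theorem it suffices to show that it is dense.

Move $\pa\Omega_\psi$ with normal velocity $\zeta$. By Hadamard's formula the variation of $\Psi(\xi)$ is $-\frac1{4\pi}\int_{\pa\Omega_\psi}(\pa_n\Gamma)^2\zeta$, where $\Gamma=\Gamma_{m(\xi),\xi}$. So the variation of $\nabla\Psi(\xi)\cdot\beta$ is
\[
-\frac1{2\pi}\int_{\pa\Omega_\psi}\pa_n\Gamma\,\pa_n\dot\Gamma\,\zeta ,
\]
where $\dot\Gamma$ is the derivative of $\Gamma_{m(\xi),\xi}$ in the direction $\beta$. Suppose that this vanishes for all $\zeta$. By Hopf's lemma $\dot\Gamma$ has zero Cauchy data, so it vanishes away from the $\xi_i$. Its singularities then force $\beta=0$. Hence the variations of $\nabla\Psi(\xi)$ fill $\R^{2k}$.

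By compactness there are finitely many $\psi_l$ such that $\nabla\Psi(\xi)$, computed on $\Omega_{\psi+\sum\tau_l\psi_l}$, is a submersion as a function of $(\tau,\xi)$, for $\tau$ small and $\xi$ near the configurations considered. By Sard's theorem, $0$ is a regular value of $\xi\mapsto\nabla\Psi(\xi)$ there for almost every small $\tau$.
\end{proof}

\section{Some a priori estimates}\label{s3}

From now on $f(t)=te^{t^2}$ and $\e=\sqrt\la$.

\subsection{The radial solution}

Fix a compact interval $I\subset(0,\infty)$. For $m\in I$ put $\gamma=2/(\e m)$ and $\theta=(\la\gamma^2e^{\gamma^2})^{-1/2}$. Let $B$ be the radial solution of $-\Delta B=\la f(B)$ with $B(0)=\gamma$, and set
\[
b=B/\e,\qquad V=\la f'(B),\qquad r=|x|,\qquad s=\log\frac r{2\theta},\qquad\ell=1+\log\frac1r .
\]
Expansions of $B$ are known from \cite{MM,MaM,DT}. We also need its derivative in $m$.

\begin{Prop}\label{prop-rad}
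The following hold as $\la\to0$, uniformly for $m\in I$ and $0<r\le1$.
\begin{enumerate}
\item[(a)] $b=P_m+O(\la)$ and $\pa_mb=\pa_mP_m+O(\la)$ in $C^2$ on compact subsets of $\{0<r\le1\}$. There is $r_0>0$ such that $b\ge1$ for $r\le r_0$.
\item[(b)] $|b|+|\pa_mb|\le C\min\{\ell,\gamma^2\}$ and $|\nabla b|\le C/(r+\theta)$.
\item[(c)] $r^2V\le C(e^{-|s|/2}+\la r^{1/2})\le C'\la\ell$, and $r^2V-2\cosh^{-2}s\to0$ uniformly.
\item[(d)] $\gamma(B(\theta y)-\gamma)\to U(y)$ and $\gamma^{-2}(\pa_mb)(\theta y)\to\frac12\frac{|y|^2-4}{|y|^2+4}$, locally uniformly in $y\in\R^2$.
\end{enumerate}
\end{Prop}

The proof is in the Appendix. Since $|(\log f')'(t)|\le6|t|$, part (b) implies
\begin{equation}\label{pot}
|w|\le Kr^{4/3}\quad\Longrightarrow\quad|\la f'(B+\e w)-V|\le C_K\la\ell r^{4/3}V\le C_K'\la V .
\end{equation}

\subsection{The linearized operator on a disc}

Fix $d\in(0,1)$ and let $D=\{0<|x|<d\}$. The variable $t=\log(1/r)$ and the angle $\vartheta$ identify $D$ with the half-cylinder $\Sigma=(\log\frac1d,\infty)\times S^1$. Define spaces $X_\nu$ and $Y_\nu$ by the norms
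\[
\|w\|_{X_\nu}=\|e^{\nu t}w\|_{H^2(\Sigma)},\qquad\|F\|_{Y_\nu}=\|e^{\nu t}F\|_{L^2(\Sigma)} .
\]
Then $|w|\le C\|w\|_{X_\nu}r^\nu$. Let $\Pi$ be the projection onto the Fourier modes $e^{\mathrm in\vartheta}$ with $|n|\ge2$, and let $Z=\Pi H^{3/2}(S^1)$.

\begin{Lem}\label{lem-lin}
Let $\nu\in\{\frac65,\frac43\}$, $m\in I$ and $\la$ be small. For $F\in Y_\nu$ and $h\in Z$ the problem
\[
r^2(\Delta w+Vw)=F\ \text{ in }D,\qquad\Pi w|_{r=d}=h
\]
has a unique solution in $X_\nu$. It satisfies $\|w\|_{X_\nu}\le C_0(\|F\|_{Y_\nu}+\|h\|_Z)$, with $C_0$ independent of $\la$ and $m$. The same holds with $V$ replaced by $0$.
\end{Lem}

\begin{proof}
Put $q=r^2V$. By Proposition \ref{prop-rad}(c), $0\le q\le2+o(1)$ and $\int q\,dt\le C$. The equation is $w_{tt}+w_{\vartheta\vartheta}+qw=F$, and it does not couple different modes.

For $\Pi w$ we may assume $h=0$, after subtracting an extension of $h$. The equation for $\omega=e^{\nu t}\Pi w$ corresponds to the bilinear form
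\[
\int_\Sigma\nabla\omega\cdot\nabla\psi+2\nu\omega_t\psi-(\nu^2+q)\omega\psi\qquad\text{on }\Pi H_0^1(\Sigma).
\]
This form is coercive, since $\int\omega_t\omega=0$, $\int\omega_\vartheta^2\ge4\int\omega^2$ and $\nu^2+2<4$. The Lax--Milgram theorem and $H^2$ regularity give the claim for these modes.

Now let $|n|\le1$. As $\nu>1$, no non-zero solution of $w''=n^2w$ lies in $X_\nu$. So the equation for $\omega=e^{\nu t}w_n$ is equivalent to
\[
\omega(t)=\int_t^\infty K_{|n|}(\tau-t)\big(e^{\nu\tau}F_n-q\omega\big)(\tau)\,d\tau,\qquad K_0(\sigma)=\sigma e^{-\nu\sigma},\quad K_1(\sigma)=e^{-\nu\sigma}\sinh\sigma .
\]
The kernels and their derivatives lie in $L^1\cap L^\infty(0,\infty)$. Since $\int q\,dt\le C$, this Volterra equation has a unique bounded solution, and $\|\omega\|_\infty\le C\|F\|_{Y_\nu}$ by Gronwall's inequality. Hence $\|q\omega\|_{L^2}\le C\|F\|_{Y_\nu}$, and Young's inequality gives the bound in $H^2$.
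\end{proof}

\subsection{The asymptotic behavior of multi-bubble solutions}

Let $u=u_\la$ satisfy the conclusions of Theorem A. Put $W=\la f'(u)$ and $\mathcal S=\{\xi_1,\dots,\xi_k\}$. For every $M>0$,
\[
\la\int_\Omega e^{u^2}\le\la e^{M^2}|\Omega|+M^{-2}\int_\Omega|\nabla u|^2 .
\]
So $\la\int e^{u^2}\to0$, and $\int W=2\int|\nabla u|^2+o(1)\to8\pi k$. Also $\theta_i^2W(x_{i,\la}+\theta_iy)\to2e^{2U(y)}$, and this limit has integral $8\pi$. Therefore
\begin{equation}\label{neck}
\lim_{R\to\infty}\limsup_{\la\to0}\int_{\Omega\setminus\bigcup_iB_{R\theta_i}(x_{i,\la})}W\,dx=0,\qquad W\,dx\rightharpoonup8\pi\sum_i\delta_{\xi_i}.
\end{equation}
Since $|\nabla u|^2=\la u^2e^{u^2}+\frac12\Delta u^2$ and $u\to0$ in $L^2$, the sequence concentrates at $\xi$.

Choose $d<1$ so that the discs $B_{4d}(\xi_i)$ are disjoint and contained in $\Omega$, and choose $I$ containing all $m_i$ in its interior. Let $B_i,b_i,V_i$ be the radial functions above for the parameter $m_{i,\la}$. Near $\xi_i$ we take $x_{i,\la}$ as the origin.

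\begin{Prop}\label{prop-cap}
Put $w_i=u/\e-b_i$ on $D$ and $h_i=\Pi w_i|_{r=d}$. For small $\la$,
\begin{equation}\label{cap}
\|w_i\|_{X_{4/3}}\le2C_0\|h_i\|_Z\le C .
\end{equation}
Moreover $u/\e\to\Gamma_{m,\xi}$ in $C^3_{loc}(\overline\Omega\setminus\mathcal S)$ and $\nabla\Phi(m,\xi)=0$. In $D$ we have
\begin{equation}\label{cap2}
|W-V_i|\le C\la\ell r^{4/3}V_i,\qquad|\nabla u|\le\frac{C\e}{r+\theta_i}.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} Since $f'''\ge0$ and $ff''\le2(f')^2$,
\[
-\Delta W=\la^2f(u)f''(u)-\la f'''(u)|\nabla u|^2\le2W^2 .
\]
By Heinz's mean value inequality \cite[\S4.3]{MS}, $W(x)\le C\varrho^{-2}\int_{B_\varrho(x)}W$ whenever this integral is below an absolute constant. We apply it with $\varrho=r/2$ and use \eqref{neck}. This gives
\[
\lim_{R\to\infty}\limsup_{\la\to0}\sup_{R\theta_i\le r\le d}r^2W=0 .
\]
The same is true of $r^2V_i$, by Proposition \ref{prop-rad}(c). Now
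\[
\Delta w_i+\widetilde Vw_i=0,\qquad\widetilde V=\la\int_0^1f'\big(B_i+\tau(u-B_i)\big)d\tau ,
\]
and $0<\widetilde V\le V_i+W$ because $f'$ is convex. For $r\le R\theta_i$, both $\theta_i^2\widetilde V(\theta_iy)$ and $\theta_i^2V_i(\theta_iy)$ tend uniformly to $2e^{2U(y)}$. Altogether, $\sup_Dr^2|\widetilde V-V_i|\to0$.

The function $w_i$ is smooth, with $w_i(0)=0$ and $\nabla w_i(0)=0$. So $w_i\in X_{4/3}$, and Lemma \ref{lem-lin} with $F=r^2(V_i-\widetilde V)w_i$ gives the first inequality in \eqref{cap}.

\emph{Step 2.} Fix $x_*\in\Omega\setminus\mathcal S$ and put $\kappa=u(x_*)$. Away from $\mathcal S$ the potential in the equation $-\Delta u=(\la e^{u^2})u$ is $O(\la)$. By Harnack's inequality, a subsequence of $u/\kappa$ converges in $C^2_{loc}(\Omega\setminus\mathcal S)$ to a positive harmonic function. Since $b_i$ is radial, $\|h_i\|_Z\le C\kappa/\e$. Hence $|u-\e b_i|\le C\kappa r^{4/3}$ by Step 1. If $\kappa/\e\to\infty$, the harmonic limit would tend to $0$ at $\xi_i$, against the strong maximum principle. So $\kappa\le C\e$, and \eqref{cap} is proved.

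By the maximum principle outside the discs and elliptic estimates, $u/\e$ is precompact in $C^3_{loc}(\overline\Omega\setminus\mathcal S)$. Any limit is harmonic, vanishes on $\pa\Omega$, and equals $P_{m_i}+O(r^{4/3})$ near $\xi_i$. So it is $\Gamma_{m,\xi}$, and $\rho_i=O(r^{4/3})$. By \eqref{rho}, $\nabla\Phi(m,\xi)=0$.

The first estimate in \eqref{cap2} follows from \eqref{pot}. Finally $|w_i|+r^2|\Delta w_i|\le Cr^{4/3}$ gives $|\nabla w_i|\le C$ by the interior gradient estimate, and the second follows from Proposition \ref{prop-rad}(b).
\end{proof}

\section{The Morse index and non-degeneracy of multi-bubble solutions}\label{s4}

We keep the setting of Proposition \ref{prop-cap}, and write
\[
\mathcal L=-\Delta-W,\qquad Q(\varphi)=\int_\Omega|\nabla\varphi|^2-W\varphi^2 .
\]

\subsection{Limits of the eigenvalues and approximate eigenfunctions}

\begin{Lem}\label{lem-gap}
We have $\mu_{\la,j}\to0$ for $j\le k$, $\mu_{\la,j}\to1$ for $k<j\le4k$, and $\mu_{\la,4k+1}\to3$.
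\end{Lem}

\begin{proof}
The metric $e^{2U}|dy|^2$ is that of the unit sphere. So $-\Delta\varphi=2\mu e^{2U}\varphi$ has the eigenvalues $0,1,3,\dots$ on $H^1(S^2)$, with multiplicities $1,3,5,\dots$. Let $\mu_j^*$ be the eigenvalues of this problem on $k$ disjoint spheres. Since $C_c^\infty(\R^2)$ is dense in $H^1(S^2)$, rescaled test functions give $\limsup\mu_{\la,j}\le\mu_j^*$.

For the converse, let $\varphi\in H_0^1(\Omega)$ satisfy $\int W\varphi^2=1$ and $\int|\nabla\varphi|^2\le C$. Near $x_{i,\la}$, let $N(s)$ be the $L^2(S^1)$ norm of $\varphi$ on the circle $r=2\theta_ie^s$. Then $|N(s)-N(s')|\le C|s-s'|^{1/2}$. Also $N$ is bounded at some $s\in[0,1]$ and at $r=d$. Hence $N^2\le C\min\{1+s,\ell\}$ for $s\ge0$. By \eqref{cap2} and Proposition \ref{prop-rad}(c),
\[
\int_{\{s\ge R,\ r\le d\}}W\varphi^2dx\le C\int_R^\infty(1+s)e^{-s/2}ds+C\la .
\]
Outside the discs $W=O(\la)$. So no part of $\int W\varphi^2$ is lost when we rescale at the $k$ peaks and take weak limits in $H^1_{loc}(\R^2)$. Thus the first $j$ orthonormal eigenfunctions of \eqref{eig} converge, along a subsequence, to orthonormal eigenfunctions on the $k$ spheres. This gives $\liminf\mu_{\la,j}\ge\mu_j^*$.
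\end{proof}

\begin{Prop}\label{prop-quasi}
There are linear maps $p=(\alpha,\beta)\mapsto\varphi_p$ from $\R^k\times\R^{2k}$ to $H^1_0(\Omega)$, depending on $\la$, such that, uniformly in $p$,
\begin{gather}
\|\mathcal L\varphi_p\|_{H^{-1}}=o(|p|),\qquad Q(\varphi_p)=2\pi D^2\Phi(m,\xi)(p,p)+o(|p|^2),\label{q1}\\
\int_\Omega W\varphi_p^2=(1+o(1))\,\mathcal N(\alpha,\beta),\qquad\mathcal N(\alpha,\beta):=\sum_i\Big(\frac{2\pi}3\gamma_i^4\alpha_i^2+\frac{\pi m_i^2}{6\theta_i^2}|\beta_i|^2\Big).\label{q2}
\end{gather}
\end{Prop}

\begin{proof}
Let a dot denote the derivative with respect to $(m,\xi)$ in the direction $p$. By \eqref{Gamma}, near $\xi_i$,
\begin{equation}\label{dot}
\dot\Gamma=\alpha_i\,\pa_mP_{m_i}(\cdot-\xi_i)-\beta_i\cdot\nabla\Gamma+\dot\rho_i(\cdot-\xi_i).
\end{equation}
Fix $\eta>0$. Points have zero capacity, so there are $\chi_i\in C_c^\infty(B_{d/2}(\xi_i))$, equal to $1$ near $\xi_i$, with $\|\chi_i\|_{H^1}\le\eta$. Define
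\[
\varphi_p=\sum_i\chi_i\Big(\alpha_i\pa_mb_i-\frac{\beta_i\cdot\nabla u}\e\Big)+\Big(1-\sum_i\chi_i\Big)\dot\Gamma,\qquad\sigma=\sum_i\chi_i\dot\rho_i(\cdot-\xi_i).
\]
Then $\|\sigma\|_{H^1}\le C\eta|p|$. By Propositions \ref{prop-rad} and \ref{prop-cap} and by \eqref{dot}, $\varphi_p\to\dot\Gamma-\sigma$ in $C^2_{loc}(\overline\Omega\setminus\mathcal S)$.

On the neighborhood of $\xi_i$ where $\chi_i=1$, we use $\mathcal L\nabla u=0$ and $(\Delta+V_i)\pa_mb_i=0$. With \eqref{cap2} we find there
\[
|\mathcal L\varphi_p|=|\alpha_i(V_i-W)\pa_mb_i|\le C\la\ell^2r^{-2/3}|p|,\qquad|\varphi_p|\le C|p|/r .
\]
Both $\ell^4r^{-4/3}$ and $\ell^2r^{-5/3}$ are integrable on $D$. Hence
\[
\mathcal L\varphi_p\to\Delta\sigma\ \text{ in }L^2(\Omega),\qquad Q(\varphi_p)\to\int_\Omega(\dot\Gamma-\sigma)\Delta\sigma=\int_\Omega\dot\Gamma\Delta\sigma+O(\eta^2|p|^2).
\]
Differentiate the identity $\int\Gamma\Delta\sigma=-2\pi\sum m_i\sigma(\xi_i)$ with $\sigma$ held fixed. By \eqref{rho} and $\nabla\Phi(m,\xi)=0$,
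\[
\int_\Omega\dot\Gamma\Delta\sigma=-2\pi\sum_i\big(\alpha_i\dot\rho_i(0)+m_i\beta_i\cdot\nabla\dot\rho_i(0)\big)=2\pi D^2\Phi(p,p).
\]
So \eqref{q1} holds with additional errors $O(\eta|p|)$ and $O(\eta^2|p|^2)$.

For \eqref{q2}, consider the $3k$ vectors $p$ whose only non-zero entry is $\alpha_i=\gamma_i^{-2}$ or $\beta_{i,l}=\theta_i$. The corresponding functions $\varphi_p$ are uniformly bounded, by Proposition \ref{prop-rad}(b) and \eqref{cap2}. They vanish near $\xi_j$ for $j\ne i$. After rescaling at $x_{i,\la}$ they converge to
\[
\frac12\cdot\frac{|y|^2-4}{|y|^2+4}\qquad\text{and}\qquad\frac{m_i}4\cdot\frac{4y_l}{|y|^2+4},
\]
respectively. The second factors are the coordinate functions of $S^2$. They are orthogonal in $L^2(2e^{2U}dy)$ and have squared norm $8\pi/3$. With \eqref{neck} this proves \eqref{q2}. Finally we let $\eta$ tend to $0$ sufficiently slowly along the sequence.
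\end{proof}

\subsection{Computation of the Morse index}

\begin{proof}[\textbf{Proof of Theorems \ref{th-index} and \ref{th-eig}}]
For Theorem \ref{th-index} it suffices to argue along subsequences, so we may assume the conclusions of Theorem A. Proposition \ref{prop-cap} gives $m=m(\xi)$ and $\nabla\Psi(\xi)=0$.

Let $E$ be the span of the eigenfunctions with indices $k<j\le4k$. Split $\varphi_p=\varphi_p'+\varphi_p''$, with $\varphi_p'\in E$ and $\varphi''_p\perp E$ in $H^1_0(\Omega)$. This splitting is also orthogonal for $Q$ and in $L^2(W\,dx)$. The self-adjoint operator $(-\Delta)^{-1}\mathcal L$ on $H_0^1(\Omega)$ has the eigenvalues $1-1/\mu_{\la,j}$. On $E^\perp$ they have modulus at least $\frac12$, by Lemma \ref{lem-gap}. So \eqref{q1} gives
\[
\|\nabla\varphi_p''\|_2=o(|p|),\qquad Q(\varphi_p'')=\langle\mathcal L\varphi_p,\varphi_p''\rangle=o(|p|^2),
\]
and therefore $\int W(\varphi_p'')^2=o(|p|^2)$. Consequently
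\begin{equation}\label{onE}
Q(\varphi_p')=2\pi H_\la(p,p)\ \text{ with }H_\la\to D^2\Phi(m,\xi),\qquad\int_\Omega W(\varphi_p')^2=(1+o(1))\mathcal N(p).
\end{equation}
In particular $p\mapsto\varphi_p'$ is an isomorphism onto $E$. Thus $\ind(u)-k$ and $\ind_0(u)-k$ are the numbers of negative and of non-positive eigenvalues of $H_\la$. Theorem \ref{th-index} now follows from Lemma \ref{lem-Psi}.

Since $D_m^2\Phi>0$, we can complete the square:
\[
H_\la(p,p)=M_\la(\alpha',\alpha')+S_\la(\beta,\beta),\qquad\alpha'=\alpha+C_\la\beta .
\]
Here $M_\la\to D^2_m\Phi$, $S_\la\to D^2\Psi(\xi)$, and $C_\la$ is bounded. As $\gamma_i^2\theta_j\to0$ for all $i,j$, we have $\mathcal N(\alpha,\beta)=(1+o(1))\mathcal N(\alpha',\beta)$. By \eqref{onE} and the min-max principle, the numbers $\mu_{\la,j}-1$ with $k<j\le4k$ agree, up to factors $1+o(1)$, with the min-max values of
\[
2\pi\,\frac{M_\la(\alpha',\alpha')+S_\la(\beta,\beta)}{\mathcal N(\alpha',\beta)} .
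\]
This quotient is block diagonal. The $\beta$-block has the eigenvalues $12\Lambda_j(\Theta_\la S_\la\Theta_\la)=o(\la^2)$. Since $\gamma_i^{-2}=\la m_{i,\la}^2/4$, the $\alpha'$-block has the eigenvalues $\frac3{16}\la^2(\Lambda_j(\mathcal A)+o(1))$, which are larger. This proves Theorem \ref{th-eig}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-energy}}]
Let $u$ be any solution, and define $W$ and $Q$ as before. By moving planes \cite[Proposition 2.1]{MMT}, there is $\delta_0=\delta_0(\Omega)$ such that $u$ increases along every inner normal segment of length $\delta_0$. With $K=\{x\in\Omega:\operatorname{dist}(x,\pa\Omega)\ge\delta_0/2\}$ this gives
\[
2\int_\Omega|\nabla u|^2\le\int_\Omega W\le C\int_KW .
\]
We use \cite[Theorem 1.1]{GNY}. For any finite non-atomic measure $\nu\neq0$ on $\R^2$ and any $n\ge1$, it provides $n$ annuli $A_j=\{r_j\le|x-a_j|<R_j\}$ with $\nu(A_j)\ge c\,\nu(\R^2)/n$, such that the annuli $\{r_j/2\le|x-a_j|<2R_j\}$ are disjoint. Here $c>0$ is an absolute constant.

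Take $\nu=W1_K\,dx$ and $n=\ind(u)+1$. Choose cut-off functions equal to $1$ on $A_j$, vanishing outside the enlarged annuli, and with uniformly bounded Dirichlet integrals. Multiply them by a fixed $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $K$. We obtain $n$ non-zero functions $\varphi_j$ carried by disjoint sets, with $Q(\varphi_j)\le C-\frac cn\int_KW$. At least one of them has $Q(\varphi_j)\ge0$. So $\int_KW\le C(\ind(u)+1)$. Finally $\ind(u)\ge1$, because $Q(u)<0$.
\end{proof}

\section{Local uniqueness and the number of solutions}\label{s5}

\subsection{Solutions near a radial bubble}

For $h\in Z$ let $\mathcal Hh$ be its harmonic extension to the disc $\{r<d\}$.

\begin{Lem}\label{lem-inner}
Fix $K>0$. For small $\la$, $m\in I$ and $\|h\|_Z\le K$, there is exactly one $w$ with $\|w\|_{X_{4/3}}\le2C_0K$ such that
\[
-\Delta(B+\e w)=\la f(B+\e w)\ \text{ in }D,\qquad\Pi w|_{r=d}=h .
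\]
The map $(m,h)\mapsto w-\mathcal Hh$, with values in $X_{6/5}$, has $C^1$ norm $O(\la)$.
\end{Lem}

\begin{proof}
The equation reads
\[
\Delta w+Vw=-\e\big(f(B+\e w)-f(B)-\e f'(B)w\big).
\]
By \eqref{pot}, $r^2$ times the right side is a smooth map of $w$ from the given ball to $Y_{4/3}$, with Lipschitz constant $O(\la)$. Lemma \ref{lem-lin} and the contraction principle give existence, uniqueness and smooth dependence on $(m,h)$.

Put $W=\la f'(B+\e w)$. By \eqref{pot}, the estimate of Lemma \ref{lem-lin} holds with $W$ in place of $V$ and constant $2C_0$. The derivative $\dot w=D_hw[\dot h]$ solves $\Delta\dot w+W\dot w=0$, so $\|\dot w\|_{X_{4/3}}\le C\|\dot h\|_Z$. By Proposition \ref{prop-rad}(c),
\[
r^2|\Delta w|\le C\la\ell r^{4/3},\qquad r^2|\Delta\dot w|\le C\la\ell r^{4/3}\|\dot h\|_Z .
\]
The derivative $\pa_mw$ satisfies $\Pi\pa_mw|_{r=d}=0$ and
\[
r^2|(\Delta+W)\pa_mw|=r^2|(W-V)\pa_mb|\le C\la\ell^2r^{4/3}.
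\]
Since $\ell^2r^{4/3}\in Y_{6/5}$, Lemma \ref{lem-lin} with $\nu=\frac65$ shows that $w-\mathcal Hh$, $D_hw-\mathcal H$ and $\pa_mw$ are $O(\la)$.
\end{proof}

\subsection{Proofs of Theorems \ref{th-uniq} and \ref{th-count}}

\begin{proof}[\textbf{Proof of Theorem \ref{th-uniq}}]
Denote the critical point by $\xi^0$, put $m^0=m(\xi^0)$, and choose $d$ and $I$ as in Section \ref{s3}. Let $h_i^0=\Pi\rho_i|_{r=d}$, computed at $(m^0,\xi^0)$. We let $z=(m,\xi,h)$ range over a small ball around $z^0=(m^0,\xi^0,h^0)$ in $\R^k\times\R^{2k}\times Z^k$. Functions on the circles $\pa B_d(\xi_i)$ are identified with $k$-tuples of functions on $S^1$.

\emph{Step 1. The matching equation.} Let $\Omega^\xi=\Omega\setminus\bigcup_i\overline{B_d(\xi_i)}$. For $g$ in a bounded subset of $H^{3/2}(S^1)^k$ consider
\begin{equation}\label{outer}
-\Delta v=\la ve^{\la v^2}\text{ in }\Omega^\xi,\qquad v=0\text{ on }\pa\Omega,\qquad v=g_i\text{ on }\pa B_d(\xi_i).
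\end{equation}
Pull this problem back to $\Omega^{\xi^0}$ by diffeomorphisms that depend smoothly on $\xi$, are translations near the circles, and are the identity near $\pa\Omega$. Since $H^2$ is an algebra, the contraction principle applies. For any sufficiently large fixed ball of $H^2$ and small $\la\ge0$, it gives a unique solution in that ball, smooth in $(\la,\xi,g)$. Let $T_\la(\xi,g)\in H^{1/2}(S^1)^k$ be its radial derivative on the circles. Then $T_\la-T_0=O(\la)$ in $C^1$.

Let $J_\xi g$ be the radial derivative of the harmonic extension of $g$ into the discs, minus $T_0(\xi,g)$. The operator $J_\xi:H^{3/2}(S^1)^k\to H^{1/2}(S^1)^k$ depends smoothly on $\xi$. It is an isomorphism, whose inverse is the single layer potential with kernel $G$.

For given $z$, let $v_i=b+w$ be the function provided by Lemma \ref{lem-inner} for $(m_i,h_i)$, centered at $\xi_i$. Let $g_i$ and $g_i'$ be the traces of $v_i$ and $\pa_rv_i$ on $\pa B_d(\xi_i)$. Define
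\[
F_\la(z)=J_\xi^{-1}\big(g'-T_\la(\xi,g)\big)\in H^{3/2}(S^1)^k .
\]
By Proposition \ref{prop-rad}(a) and Lemma \ref{lem-inner}, $F_\la=F_0+O(\la)$ in $C^1$, where $F_0$ is defined with $T_0$ and
\[
v_i=P_{m_i}+\mathcal Hh_i=\Gamma_{m,\xi}+(\mathcal Hh_i-\rho_i).
\]
The function $\Gamma_{m,\xi}$ is harmonic in $\Omega^\xi$ and vanishes on $\pa\Omega$, so it does not contribute to $F_0$. The other term is harmonic in the disc. Hence, by \eqref{rho},
\begin{equation}\label{F0}
F_0(z)_i=h_i-\rho_i|_{r=d}=\big(h_i-\Pi\rho_i|_{r=d}\big)+\pa_{m_i}\Phi+\frac d{m_i}\nabla_{\xi_i}\Phi\cdot(\cos\vartheta,\sin\vartheta).
\end{equation}
Thus $F_0(z^0)=0$. By Lemma \ref{lem-Psi}, $D^2\Phi(m^0,\xi^0)$ is non-singular, so $DF_0(z^0)$ is an isomorphism. For small $\la$, the map $z\mapsto z-DF_0(z^0)^{-1}F_\la(z)$ is therefore a contraction of a ball around $z^0$ that does not depend on $\la$. So $F_\la$ has exactly one zero $z_\la$ in this ball, and $z_\la=z^0+O(\la)$.

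\emph{Step 2. Existence.} At $z=z_\la$ define $u_\la^{\xi^0}$ as $\e v_i$ in the discs and $\e v$ outside them. The Cauchy data match, and the singularities at the centers are removable. So $u^{\xi^0}_\la$ is a smooth solution of $-\Delta u=\la f(u)$ with zero boundary values.

We have $u_\la^{\xi^0}/\e\to\Gamma_{m^0,\xi^0}$ in $C^1$ on compact subsets of $\overline\Omega\setminus\{\xi_i^0\}$. Near the centers $b\ge1$ and $|w|\le Cr^{4/3}$. With Hopf's lemma for $\Gamma_{m^0,\xi^0}$, this shows that $u^{\xi^0}_\la>0$. By \eqref{pot} and Proposition \ref{prop-rad}(c), $\la f'(u_\la^{\xi^0})dx\rightharpoonup8\pi\sum\delta_{\xi_i^0}$. So the energy is bounded, and by Theorem A and \eqref{neck} the solutions concentrate at $\xi^0$.

\emph{Step 3. Uniqueness.} Let $u_\la$ concentrate at $\xi^0$. It suffices to argue along subsequences, so we may apply Proposition \ref{prop-cap}. It shows that the parameters $z=(m_{i,\la},x_{i,\la},h_i)_i$ tend to $z^0$. By \eqref{cap}, $u_\la/\e$ coincides in each disc with the function $v_i$ attached to $z$. Outside the discs it is bounded in $H^2$, so it is the solution of \eqref{outer} chosen above. Since $u_\la$ is smooth, $F_\la(z)=0$. Hence $z=z_\la$ and $u_\la=u^{\xi^0}_\la$. The rate follows from $z_\la=z^0+O(\la)$.
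\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-count}}]
Suppose that $\Psi_k$ has infinitely many critical points $\xi^{(n)}$. By Theorem \ref{th-uniq} we can choose $\la_n\to0$ and solutions $u_n$ such that $|\nabla u_n|^2dx-4\pi\sum_i\delta_{\xi_i^{(n)}}\rightharpoonup0$. By Theorems A and \ref{th-index}, a subsequence of $u_n$ concentrates at a critical point of $\Psi_k$. Up to permutations, the $\xi^{(n)}$ accumulate there. This contradicts non-degeneracy, so each $n_{k,l}$ is finite.

Fix $E_0>0$. For small $\la$, every solution with energy at most $E_0$ is one of the finitely many $u_\la^\xi$ with $\xi\in\mathcal C_k$ and $4\pi k\le E_0$. Indeed, a sequence of exceptions would contradict Theorems A, \ref{th-index} and \ref{th-uniq}. Different unordered configurations give different solutions for small $\la$. By Theorem \ref{th-index}, $u^\xi_\la$ is non-degenerate and has index $k+\ind(\Psi_k,\xi)$. This proves (1). For (2) we take $E_0$ from Theorem \ref{th-energy}. For (3) we take it from Theorem B, which with Theorem \ref{th-uniq} also shows that $n_{k,l}=0$ when $4\pi k>E_0$.
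\end{proof}

\section{Optimality of the bounds on the Morse index}\label{s6}

By Theorems \ref{th-index} and \ref{th-uniq}, we must find non-degenerate critical points of $\Psi_k$ of each index $0,\dots,2k-1$. We use domains with small holes.

Let $g=2\pi G$, and let $\Omega'$ be $\Omega$ with closed discs of centers $w_\alpha$ and radii $r_\alpha$ removed. Put $A_{\alpha\alpha}=\log\frac1{r_\alpha}-2\pi\mathcal R(w_\alpha)$, $A_{\alpha\alpha'}=g(w_\alpha,w_{\alpha'})$ for $\alpha\ne\alpha'$, and
\begin{equation}\label{holes}
\tilde g(x,y)=g(x,y)-\sum_{\alpha,\alpha'}g(x,w_\alpha)(A^{-1})_{\alpha\alpha'}g(w_{\alpha'},y).
\end{equation}
The difference $\tilde g-2\pi G_{\Omega'}$ is harmonic in each variable, so it is bounded by $\max_{x\in\pa\Omega'}|\tilde g(x,y)|$. Suppose that $y$ and the centers are at mutual distances at least $\varrho\gg r_\alpha$. On the $\alpha$-th circle, $g(x,w_{\alpha'})=A_{\alpha\alpha'}+O(r_\alpha/\varrho)$ and $g(x,y)=g(w_\alpha,y)+O(r_\alpha/\varrho)$, so the main terms in \eqref{holes} cancel.

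In both applications below, $A^{-1}$ is bounded and the radii are exponentially small in a power of $1/\varrho$. The difference and its derivatives are then exponentially small near the concentration points. Up to such errors in $C^2$, removing the discs adds to $\Phi$ the term
\begin{equation}\label{add}
\frac12\sum_{\alpha,\alpha'}(A^{-1})_{\alpha\alpha'}\Gamma(w_\alpha)\Gamma(w_{\alpha'})=\max_q\Big(\sum_\alpha q_\alpha\Gamma(w_\alpha)-\frac12\,q\cdot Aq\Big).
\end{equation}

We first show that the traceless parts of the diagonal blocks of $D^2\Psi$ can be changed at will.

\begin{Lem}\label{lem-tune}
Let $\xi$ be a critical point of $\Psi_k$ on $\Omega$. Let $T=\diag(T_1,\dots,T_k)$ have traceless symmetric $2\times2$ blocks, and suppose that $D^2\Psi_k(\xi)+T$ is non-singular. Then on some smooth bounded domain, $\Psi_k$ has a non-degenerate critical point with the same index as $D^2\Psi_k(\xi)+T$.
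\end{Lem}

\begin{proof}
Let $m=m(\xi)$. After a small perturbation all $T_j$ are non-zero. We can then write $T_j(\beta_j,\beta_j)=2\tau_jm_j^2\re(\beta_j^2/e_j^2)$, with $\tau_j>0$ and $e_j\in\C$, $|e_j|=1$. For small $\varrho$ put $L=\log(1/\varrho)$ and $c_j=\tau_j\varrho^2/L$. Remove the discs of radius $e^{-1/c_j}$ centered at $w_j^\pm=\xi_j\pm\varrho e_j$.

We let $(m',\xi')$ range over the ball of radius $\varrho^{3/2}$ around $(m,\xi)$. There $\Gamma_{m',\xi'}(w_j^\pm)=m_jL+O(1)$. Its first and second derivatives in $(m',\xi')$ are $O(\varrho^{-1})$ and $O(\varrho^{-2})$. Also $A^{-1}$ is the diagonal matrix with entries $c_j$, up to $O(\varrho^4/L)$. So the new reduced function is
\[
\Phi+\Xi+O(\varrho^2)\ \text{ in }C^2,\qquad\Xi(m',\xi')=\frac12\sum_{j,\pm}c_j\,\Gamma_{m',\xi'}(w_j^\pm)^2 .
\]
In $D^2\Xi$, the products of two first derivatives contribute $O(1/L)$. For $p=(\alpha,\beta)$, the second derivative of $\Gamma_{m',\xi'}(w_j^\pm)$ in the direction $p$ is $\varrho^{-2}\big(m_j\re(\beta_j^2/e_j^2)+o(|p|^2)\big)$. Hence $D^2\Xi(p,p)\to T(\beta,\beta)$, uniformly on the ball.

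At the center of the ball, the first derivative of $\Gamma_{m',\xi'}(w_j^\pm)$ is $\pm m_j\varrho^{-1}\re(\beta_j/e_j)+O(L|p|)$, and $\Gamma(w_j^+)-\Gamma(w_j^-)=O(\varrho)$. So $\nabla\Xi(m,\xi)=O(\varrho^2L)=o(\varrho^{3/2})$.

By \eqref{Schur}, the limit Hessian $D^2\Phi+\diag(0,T)$ is non-singular and has the same index as $D^2\Psi+T$. The contraction principle gives a critical point in the ball, whose Hessian tends to this limit.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-sharp}}]
We construct a critical point whose Hessian is almost block diagonal, and for which the traces of $k-1$ blocks have prescribed signs.

\emph{Step 1. The domain.} Put $q_0=q_k=\frac14$, $N_{k+1}=-\frac14$ and $N_k=\frac12$. For $j=k-1,\dots,1$ choose $q_j=N_{j+1}\pm\frac14$, with either sign, and put $N_j=N_{j+1}+1-q_j\in\{\frac34,\frac54\}$. Then all $q_j$ are positive and $N_1>0$. For $1\le j\le k$ set
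\[
\zeta_j^0=1-\frac{q_j}{N_{j+1}}\notin\{0,1\},\qquad\kappa_j=\frac{N_{j+1}^2}{q_j}-N_{j+1}.
\]
We have $\kappa_k>0$, while the signs of $\kappa_1,\dots,\kappa_{k-1}$ are at our disposal.

Let $\eta>0$ be small and $L=\eta^{-1/2}$. Place charges $m_j$ at $z_j=\eta^j$ and $-q_j$ at $w_j=\eta^j\zeta_j$ for $1\le j\le k$, and the charge $-q_0$ at $w_0=0$. Denote these $2k+1$ points by $Z_a$ and their charges by $Q_a$. We choose $m_j\in\R$ and $\zeta_j\in\C$ so that
\begin{equation}\label{balance}
m_j(L+\log m_j)=L-\sum_{Z_a\ne z_j}Q_a\log|z_j-Z_a|,\qquad\sum_{Z_a\ne z_j}\frac{Q_a}{z_j-Z_a}=0 .
\end{equation}
Divide the first equation by $L$ and multiply the second by $\eta^j$. As $\eta\to0$, the system converges locally uniformly to
\[
m_j=1,\qquad\sum_{l>j}(m_l-q_l)-q_0=\frac{q_j}{1-\zeta_j}.
\]
This limit has the non-degenerate solution $m_j=1$, $\zeta_j=\zeta_j^0$. By degree theory, \eqref{balance} has solutions converging to it.

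Define
\[
\Gamma(z)=L-\sum_aQ_a\log|z-Z_a|,\qquad\Omega=\{\Gamma>0\}.
\]
On the unit disc minus the discs $B_{\eta^{k+1}}(w_\alpha)$ we have $\Gamma\ge L-C\log(1/\eta)>0$. In these small discs $\Gamma$ has positive derivative along rays from $w_\alpha$. Outside the unit disc it has negative radial derivative and tends to $-\infty$. So $\Omega$ is a smooth bounded domain with $k+1$ holes, and $\Gamma=2\pi\sum m_jG_\Omega(z_j,\cdot)$.

Dilating the domain and the points by the factor $e^{-L-1/2}$ adds $\frac12(L+\frac12)|m|^2$ to $\Phi$. From now on $\Phi$ and $\Psi$ refer to the dilated domain, written in the undilated variables $z$. By \eqref{rho}, the equations \eqref{balance} say exactly that $(m,z)$ is a critical point of $\Phi$.

\emph{Step 2. An explicit form of $\Phi$.} Define $R$ and $r_\alpha$ by
\[
\Big(\sum_aQ_a\Big)\log R=L,\qquad q_\alpha\log\frac1{r_\alpha}=L-\sum_{Z_a\ne w_\alpha}Q_a\log|w_\alpha-Z_a| .
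\]
Since $\Gamma=0$ on $\pa\Omega$, we have $\log|x|=\log R+O(e^{-cL})$ on the outer boundary, and $\log|x-w_\alpha|=\log r_\alpha+O(e^{-cL})$ on the boundary of the $\alpha$-th hole. So the argument leading to \eqref{add} applies with $g(x,y)=\log(R/|x-y|)$ and $A_{\alpha\alpha}=\log(R/r_\alpha)$.

We now let the charges and the $z_j$ vary, keeping $R$, $r_\alpha$ and $w_\alpha$ fixed. Up to an exponentially small error in $C^2$, $\Phi$ is the maximum over the hole charges $Q_\alpha$ of
\[
\mathcal E(Q,z)=\frac12\sum_{a\ne a'}Q_aQ_{a'}\log|Z_a-Z_{a'}|-\frac12\Big(\sum_aQ_a\Big)^2\log R+\frac12\sum_\alpha Q_\alpha^2\log r_\alpha+\frac12\sum_jm_j^2\Big(\log m_j+L-\frac12\Big).
\]
The configuration of Step 1 is an exact critical point of $\mathcal E$. There put $M=D_Q^2\mathcal E$ and $v=D_z\nabla_Q\mathcal E[\beta]$. We show below that $M^{-1}$ is bounded. Eliminating all the charges then gives
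\begin{equation}\label{HessE}
D^2\Psi(\beta,\beta)=D_z^2\mathcal E(\beta,\beta)-v\cdot M^{-1}v+O(e^{-cL}|\beta|^2).
\end{equation}

\emph{Step 3. The Hessian.} Write $\beta_j=\eta^jb_j$. The diagonal blocks of $D_z^2\mathcal E$ are traceless, because $\mathcal E$ is harmonic in each $z_j$. The other blocks contribute $O(\eta|b|^2)=o(|b|^2/L)$.

By the second equation in \eqref{balance}, $v=\sum_jv^j$ and $v^j\cdot Q=0$, where
\[
v^j_a=m_j\re\frac{\beta_j}{z_j-Z_a}\ \text{ if }Z_a\ne z_j,\qquad v_a^j=0\ \text{ if }Z_a=z_j .
\]
Up to $o(|b_j|)$, the entry $v^j_a$ equals $\re b_j$ at the points of size $o(\eta^j)$, whose total charge tends to $N_{j+1}$. It equals $(N_{j+1}/q_j)\re b_j$ at $w_j$, and $0$ at the remaining points. For $i<j$, the vector $v^i$ is asymptotically constant where $v^j$ is not negligible, so $\sum_aQ_av_a^iv_a^j=o(|b|^2)$. Hence
\begin{equation}\label{var}
\sum_aQ_av_a^2=-\sum_j\kappa_j(\re b_j)^2+o(|b|^2).
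\end{equation}

Next, $M(x,x)=L\big(\sum_ax_a^2/Q_a+o(|x|^2)\big)$ on the hyperplane $\mathcal P=\{x:\sum x_a=0\}$. The form $\sum x_a^2/Q_a$ is uniformly non-degenerate on $\mathcal P$, since $\sum Q_a\to N_1\ne0$. By Euler's identity $MQ=(m,0)$, so $M(Q,Q)=|m|^2\to k$ and $M(Q,x)=O(|x|)$. In the splitting $\R Q\oplus\mathcal P$, eliminating the first variable therefore changes the block on $\mathcal P$ by only $O(1)$. In particular $M^{-1}$ is bounded. Since $v\cdot Q=0$, the vector $(Q_av_a)_a$ lies in $\mathcal P$, and
\[
v\cdot M^{-1}v=\frac1L\Big(\sum_aQ_av_a^2+o(|v|^2)\Big).
\]
With \eqref{HessE} and \eqref{var} we arrive at
\[
L\,D^2\Psi(\beta,\beta)=\sum_j\Big(T_j^\eta(b_j,b_j)+\kappa_j(\re b_j)^2\Big)+o(|b|^2),
\]
where the $T_j^\eta$ are traceless.

\emph{Step 4. Conclusion.} Choose non-singular symmetric $2\times2$ matrices $S_j$ with trace $\kappa_j$, and then fix $\eta$ small. By adding traceless diagonal blocks we can turn the last form into $\sum_jS_j(b_j,b_j)+o(|b|^2)$. Lemma \ref{lem-tune} then gives a non-degenerate critical point whose index is the sum of the indices of the $S_j$. The index of $S_j$ can be $0$ or $1$ if $\kappa_j>0$, and $1$ or $2$ if $\kappa_j<0$. So every value from $0$ to $2k-1$ occurs.
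\end{proof}

\appendix

\section{Proof of Proposition \ref{prop-rad}}

Put $\delta=\gamma^{-2}=\la m^2/4$ and $t=\log(1/r)$. Since $2\theta=me^{-\gamma^2/2}$, we have $s=\frac1{2\delta}-\log m-t$. We divide the analysis at $s=S:=\frac1{4\delta}$, which corresponds to $t=T:=\frac1{4\delta}-\log m$.

\medskip
\emph{Step 1. The region $s\le S$.} The function $y(s)=\gamma(\gamma-B)$ satisfies
\begin{equation}\label{ode}
y''=(1-\delta y)E,\qquad E:=4e^{2s-2y+\delta y^2},\qquad q:=r^2V=\big(\delta+2(1-\delta y)^2\big)E .
\end{equation}
In the variable $e^s$ this is a regular radial initial value problem whose only parameter is $\delta$. So on every half-line $s\le s_0$ the solution is smooth in $\delta$ up to $\delta=0$, and $y$, $y'$ and their $\delta$-derivatives are $O(e^{2s})$. For $\delta=0$ we have $y_0=\log(1+e^{2s})$ and $E_0=\cosh^{-2}s$.

Fix $s_0>0$ with $y_0'(s_0)>\frac{19}{10}$ and $\frac{16}3e^{-3s_0/4}<1$. For small $\delta$ we have $\frac{19}{10}<y'(s_0)<2$ and $2s_0<y(s_0)<2s_0+1$. On $[s_0,S]$, as long as $\delta y<1$, the function $y$ is convex and so $y\ge\frac{19}{10}s$. Since $2y-\delta y^2$ increases for $y<1/\delta$,
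\[
2s-2y+\delta y^2\le-\tfrac95s+\big(\tfrac{19}{10}\big)^2\delta s^2\le-\tfrac34s .
\]
Then $y'\le3$ and $\delta y\le\frac34+\delta$. So these bounds persist up to $S$, and $E+q\le Ce^{-3|s|/4}$ for $s\le S$.

The derivative $y_1=\pa_\delta y$ solves
\begin{equation}\label{y1}
y_1''+qy_1=\big((1-\delta y)y^2-y\big)E .
\end{equation}
The derivative $y_2=\pa_\delta^2y$ solves the same equation with a right side equal to $E$ times a polynomial in $\delta,y,y_1$. Gronwall's inequality, applied to $|y_j|/(1+s)$ on $[0,S]$ for $j=1$ and then $j=2$, gives
\[
|y_j|\le C(1+\max\{s,0\}),\qquad|y_j''|\le Ce^{-|s|/2}\qquad\text{for }s\le S .
\]

\medskip
\emph{Step 2. The tangent line at $s=S$.} The tangent line of $y$ at $S$ is $as+c$, where
\[
a(\delta)=\int_{-\infty}^Sy''ds,\qquad c(\delta)=-\int_{-\infty}^Ssy''ds .
\]
By Step 1, $a$ and $c$ have two bounded derivatives in $\delta$; the terms coming from the moving endpoint are exponentially small. By dominated convergence, $a\to2$, $c\to0$ and $a'(\delta)\to y_1'(\infty)|_{\delta=0}$.

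To compute the last limit, multiply \eqref{y1} at $\delta=0$ by the homogeneous solution $\tanh s$ and integrate. With $\tau=e^{-y_0}$,
\[
y_1'(\infty)=\int_\R(y_0^2-y_0)\frac{\tanh s}{\cosh^2s}\,ds=2\int_0^1(\log^2\tau+\log\tau)(1-2\tau)\,d\tau=2 .
\]
Hence $a=2+2\delta+O(\delta^2)$, $a'=2+O(\delta)$, $c=O(\delta)$ and $c'=O(1)$.

Now $b=\frac m2(\frac1\delta-y)$. So the tangent line of $b$ at $t=T$ is $A_1t+A_0$, with
\[
A_1=\frac{ma}2,\qquad A_0=\frac m2\Big(a\log m-\frac{a-2}{2\delta}-c\Big).
\]
Since $m\,\pa_m\delta=2\delta$, we obtain
\begin{equation}\label{line}
A_1=m+O(\la),\qquad A_0=m\big(\log m-\tfrac12\big)+O(\la)\qquad\text{in }C^1(I).
\end{equation}

\medskip
\emph{Step 3. The region $0\le t\le T$.} Here
\begin{equation}\label{volt}
b(t)=A_1t+A_0-\la\int_t^T(\tau-t)\,b\,e^{-2\tau+\la b^2}d\tau .
\end{equation}
Note that $\la A_1^2T=1+O(\la)$. So, as long as $|b-A_1\tau-A_0|\le1$ on $[t,T]$, we have $\la b^2\le\tau+C$ there, and the last term of \eqref{volt} is $O(\la)$. By continuity this holds on all of $[0,T]$. Thus
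\[
b=A_1t+A_0+O(\la)\ \text{ in }C^2([0,T]),\qquad q\le C\la(1+t)e^{-t}.
\]
Differentiate \eqref{volt} in $m$. The endpoint term is exponentially small, so
\[
\pa_mb(t)=t\,\pa_mA_1+\pa_mA_0-\int_t^T(\tau-t)\,q\,\pa_mb\,d\tau+O(e^{-c/\la}).
\]
The integral operator has norm $O(\la)$ for the norm $\sup|\cdot|/(1+t)$. Hence $\pa_mb=t\,\pa_mA_1+\pa_mA_0+O(\la)$, and the same holds after one or two differentiations in $t$.

\medskip
\emph{Step 4. Conclusion.} Step 3 and \eqref{line} give (a) for $t\le T$. For $s\le S$ we have $c\gamma^2\le b\le C\gamma^2$ and $\ell\ge c\gamma^2$, which completes (a). In this region also
\[
r|\nabla b|=\frac m2y'\le C\min\{1,e^{2s}\},\qquad\pa_mb=\frac bm-\frac1\delta-\delta y_1+\frac{y'}2\Big(\frac1\delta+1\Big).
\]
Together with Step 3 this gives (b). It also shows that $\delta\,\pa_mb\to\frac12(y_0'-1)=\frac12\tanh s$ uniformly on half-lines $s\le s_0$. With $y\to y_0$ this is (d).

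The first bound in (c) and the uniform convergence follow from the bounds on $q$ in Steps 1 and 3 and from $y\to y_0$. For the second bound, $\la\ell\ge c$ if $s\le S$, while $e^{-s/2}\le C\la$ if $s\ge S$. \qed

\end{document}
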